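\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{add}[thm]{Addendum}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\HH{\mathbb H}\def\NN{\mathcal N}\def\UU{\mathcal U}\def\DD{\mathcal D}
\def\vs{\varsigma}\def\sm{\smallsetminus}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\lk}{lk}

\title{The signature of a splice for arbitrary unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
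Degtyarev, Florens and Lecuona computed the signature of a splice of two links in homology spheres at one-dimensional representations. We prove a splice formula for all unitary representations, of finite dimension or with values in a tracial von Neumann algebra. The links lie in arbitrary closed oriented $3$-manifolds and are spliced along any number of components. We also express the Atiyah--Patodi--Singer $\rho$-invariant of every representation as a signature defect and compute it for graph manifolds.
\end{abstract}

\maketitle

\section{Introduction}

To \emph{splice} two links $K'\cup L'$ and $K''\cup L''$, one glues the exteriors of $K'$ and $K''$, exchanging meridians and longitudes \cite{EN}. Degtyarev, Florens and Lecuona \cite[Theorem~2.2]{DFL1} proved that the multivariate signature of \cite{CF} is additive under this operation up to an explicit defect. Their theorem concerns characters of finite order that are nontrivial on the splicing torus. In \cite{DFL2} they treated all unitary characters, with a further correction depending on the \emph{slopes} of the two links. In both papers the representation has rank one, the ambient manifolds are integral homology spheres, and there is one splicing torus.

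In higher rank, the role of the signature is played by the $\rho$-invariant of Atiyah, Patodi and Singer \cite{APS}, for which two gluing formulas are available. That of Kirk and Lesch \cite{KL} uses spectral invariants of the pieces, which depend on a metric on the boundary; see \cite{To1} for their use in link theory. That of Toffoli \cite{To2} involves no metric, but the representation must extend over an auxiliary manifold bounded by the cutting surface. The applications to links in \cite{To2} are in rank one.

Here we define a topological signature $\vs_L(\alpha)$ for every framed link $L$ in a closed $3$-manifold and every representation $\alpha$ of its group in a tracial von Neumann algebra. It recovers both the multivariate signature and the $\rho$-invariant (Theorem~\ref{t:compare}). Our main result, Theorem~\ref{t:main}, is a splice formula for $\vs$ with no hypothesis on the representation, the manifolds, or the number of tori. The defect becomes the trace of a product of two sawtooth functions of the holonomy, and the slopes become Hermitian forms. The signature formulas for splices in \cite{DFL1,DFL2} are special cases (Corollary~\ref{c:DFL}). As applications, we obtain a surgery formula (Section~\ref{s:surgery}) and the signature of every graph link at every representation (Theorem~\ref{t:graph}).

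The obstacle to a topological definition is that a $3$-manifold with a $U(n)$-representation need not bound. We show that it does bound once the matrix algebra is enlarged (Proposition~\ref{p:acyclic}). For regular representations, this is how Chang and Weinberger \cite{CW} defined the Cheeger--Gromov invariant. Our proof combines an induction in the style of Baumslag, Dyer and Heller \cite{BDH} with Fell's absorption principle. A related use of absorption, in $K$-theory with $\R/\Z$ coefficients, is due to Antonini, Azzali and Skandalis \cite{AAS}. As in \cite{DFL1,DFL2}, signatures are glued by Wall's theorem.

Section~\ref{s:results} contains the statements and the applications. The signature is constructed in Section~\ref{s:def}, and the splice formula is proved in Section~\ref{s:proof}. The defect is computed in Section~\ref{s:defect}, and the comparison with the $\rho$-invariant is made in Section~\ref{s:rho}.

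\section{Principal results}\label{s:results}

\subsection{The set-up}\label{s:setup}
Manifolds are smooth, compact and oriented, but may be disconnected. A \emph{link} is an oriented framed link, possibly empty, in a closed $3$-manifold. Each boundary torus of its exterior $X$ has a meridian $m$ and a longitude $\ell$ given by the framing, with $\ell\cdot m=1$ on $\partial X$. In an integral homology sphere we use the zero framing unless stated otherwise. An asterisk in $K^*$, $L^*$, etc.\ stands for one or two primes.

\begin{de}
Let $K^*\cup L^*\subset M^*$ be two links, where $K^*$ has components $K_1^*,\dots,K_r^*$. Glue the exteriors of $K'$ and $K''$ so that $m_j'=\ell_j''$ and $\ell_j'=m_j''$ for all $j$. The link $L=L'\cup L''$ in the resulting manifold is the \emph{splice}.
\end{de}

A \emph{tracial algebra} is a von Neumann algebra $\NN$ with a faithful normal trace, $\tr1=1$. An \emph{extension} is a trace preserving inclusion of such algebras. A \emph{system} $\alpha$ on a space is a flat bundle whose structure group is the unitary group $U(\NN)$. On a connected space it amounts to a representation of $\pi_1$, and the function $\tr\alpha$ on $\pi_1$ is called its \emph{trace}. We use one letter for a system, its restrictions and its extensions. The trivial system is denoted by~$1$.

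Unless coefficients are indicated, homology is twisted by $\alpha$, with coefficients in the algebra $\UU$ of operators affiliated with $\NN$. Dimensions and signatures are then real numbers (see Section~\ref{s:twisted}). For a representation in $U(n)$ we have $\NN=\UU=M_n(\C)$, and they are the usual ones, with coefficients in $\C^n$, divided by~$n$.

Define two functions on the unit circle by
\[
s(e^{2\pi it})=1-2t,\qquad q(e^{2\pi it})=t(1-t)\quad(0<t<1),\qquad s(1)=q(1)=0.
\]
They are applied to unitaries by the Borel functional calculus.

The \emph{signature} $\vs_L(\alpha)\in\R$ of a link $L$ at a system $\alpha$ on its exterior is introduced in Definition~\ref{d:sign}. It is related to the known invariants as follows.

\begin{thm}\label{t:compare}
{\rm(1)} Let $L$ be a link in an integral homology sphere, with components $L_1,\dots,L_\mu$ of distinct colors and multivariate signature $\sigma_L$. For every character $\omega\in(S^1)^\mu$,
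\[
\vs_L(\omega)=\sigma_L(\omega)-\sum_{i<j}\lk(L_i,L_j)\,s(\omega_i)s(\omega_j).
\]

{\rm(2)} For the empty link in $M$ and every $\alpha\colon\pi_1(M)\to U(n)$, one has $\vs_\varnothing(\alpha)=-\rho_\alpha(M)/n$.
\end{thm}

Part (1) is proved in Section~\ref{s:double}, and part (2) in Section~\ref{s:rho}.

\subsection{The signature formula}\label{s:formula}
Let $\alpha$ be a system on the exterior $X$ of $K\cup L$, and let $T\subset\partial X$ be the union of the tori around $K$. Let $E=H^0(T)$ be the module of flat sections, that is, the sum over these tori of the vectors fixed by both $\alpha(m)$ and $\alpha(\ell)$. It has the inner product $\langle x,y\rangle=\sum_jx_j^*y_j$. By Lemma~\ref{l:circle}, we have $H_1(T)=Em\oplus E\ell$.

An isotropic submodule $A\subset H_1(T)$ has a \emph{slope} $(D,\kappa)$, defined by
\[
D=\{x\in E\mid x\ell-ym\in A\text{ for some }y\in E\},\qquad
\kappa(x,x')=\langle y,x'\rangle\quad(x,x'\in D).
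\]
Isotropy says that $\langle y,x'\rangle=\langle x,y'\rangle$, so $\kappa$ is a well-defined Hermitian form on $D$. The \emph{slope of $K\cup L$ at $\alpha$} is that of
\begin{equation}\label{e:A}
A=\Ker\bigl[H_1(T)\to H_1(X)/(\text{image of }E_Lm)\bigr],
\end{equation}
where $E_L$ is the module of flat sections over the tori around $L$. This submodule is isotropic because $E_Lm$ and the kernel of $H_1(\partial X)\to H_1(X)$ are.

For a system $\alpha$ on the exterior of a splice, the two summands share the module $E$ and have slopes $(D^*,\kappa^*)$. Let $\Delta(\alpha)$ be the signature of the form
\[
(x,y)\longmapsto\kappa'(x,x)+\kappa''(y,y)-\langle x,y\rangle-\langle y,x\rangle
\quad\text{on }D'\oplus D''.
\]
Clearly $|\Delta(\alpha)|\le2\dim E$. In particular, $\Delta(\alpha)=0$ if no splicing torus has a nonzero flat section.

\begin{thm}\label{t:main}
Let $L$ be the splice of $K'\cup L'\subset M'$ and $K''\cup L''\subset M''$, and let $\alpha$ be any system on its exterior. Let $a_j=\alpha(m_j')$ and $b_j=\alpha(m_j'')$ be the two commuting holonomies on the $j$-th splicing torus. Then
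\[
\vs_L(\alpha)=\vs_{K'\cup L'}(\alpha)+\vs_{K''\cup L''}(\alpha)
+\sum_{j=1}^r\tr\bigl(s(a_j)s(b_j)\bigr)+\Delta(\alpha)-\Delta(1).
\]
\end{thm}

\begin{add}\label{a:frame}
Replacing the longitude $\ell$ of one component of a link $L$ by $\ell+fm$, $f\in\Z$, adds $2f\tr q(\alpha(m))$ to $\vs_L(\alpha)$.
\end{add}

These two statements are proved in Sections~\ref{s:mainproof} and~\ref{s:frame}. To recover the rank one formula, put
\[
\delta_\lambda(\omega)=s(\omega^\lambda)-\sum_i\lambda_is(\omega_i),
\qquad\text{where }\omega^\lambda=\prod_i\omega_i^{\lambda_i}.
\]
Since $\lfloor t\rfloor-\lfloor-t\rfloor=2t+s(e^{2\pi it})$ for all real $t$, this is the defect function of \cite{DFL1}.

\begin{cor}[\cite{DFL1,DFL2}]\label{c:DFL}
Let $r=1$ and let $M^*$ be integral homology spheres. For unitary characters $\omega^*$ on $L^*$, put $\lambda_i^*=\lk(K^*,L_i^*)$ and $\upsilon^*=(\omega^*)^{\lambda^*}$. Then
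\[
\sigma_L(\omega',\omega'')=\sigma_{K'\cup L'}(\upsilon'',\omega')+\sigma_{K''\cup L''}(\upsilon',\omega'')
+\delta_{\lambda'}(\omega')\delta_{\lambda''}(\omega'')+\Delta(\omega',\omega'').
\]
\end{cor}

\begin{proof}
At the trivial system both slopes are the zero form on $\C$, so $\Delta(1)=0$. Splicing preserves the linking numbers and framings within $L^*$, and $\lk(L_i',L_j'')=\lambda_i'\lambda_j''$, see \cite[Proposition~1.2]{EN}. Put $p^*=\sum_i\lambda_i^*s(\omega_i^*)$. When Theorem~\ref{t:main} is rewritten by means of Theorem~\ref{t:compare}(1), the terms containing $s$ add up to
\[
s(\upsilon')s(\upsilon'')+p'p''-s(\upsilon'')p'-s(\upsilon')p''
=\bigl(s(\upsilon')-p'\bigr)\bigl(s(\upsilon'')-p''\bigr).\qedhere
\]
\end{proof}

If $(\upsilon',\upsilon'')\ne(1,1)$, then $E=0$ and the last term vanishes. Otherwise $\kappa^*$ is the slope of \cite{DFL2}, the value $\infty$ corresponding to $D^*=0$, and $\Delta$ is the term $\sg\kappa'-\sg(1/\kappa'-\kappa'')$ found there. Other colorings reduce to ours by \cite[Proposition~3.7]{DFL1}.

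\begin{ex}
The bound on $\Delta$ is sharp in every rank. Splice two Whitehead links, whose slope at a character $\omega\ne1$ is $|1-\omega|^2$ \cite{DFL2}. Let $u,v\in U(n)$ have no eigenvalue $1$; they need not commute. Take the abelian representations of the summands sending the meridians of $K^*$ to $1$ and those of $L',L''$ to $u,v$. They are trivial on the torus, so they define a system $\alpha$ for the splice. By Lemma~\ref{l:delete}, each summand has the signature of the unknot, which is zero (use a disk in $B^4$). Hence
\[
n\,\vs_L(\alpha)=n\,\Delta(\alpha)=\sign\begin{pmatrix}|1-u|^2&-1\\-1&|1-v|^2\end{pmatrix}.
\]
Diagonal matrices $u=v$ give all integers from $0$ to $2n$, and the mirror images give their negatives. If $u=\operatorname{diag}(-1,\zeta)$ with $\zeta$ close to $1$, the value is $2$ for $v=u$ and $0$ for $v=\operatorname{diag}(\zeta,-1)$. Thus, in higher rank, $\Delta$ is not determined by the isomorphism classes of the two restrictions of~$\alpha$.
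\end{ex}

\subsection{The product of two punctured tori}\label{s:standard}
In \cite{DFL1} the defect is the signature of a generalized Hopf link. Here it comes from $\Sigma\times\Sigma$, where $\Sigma$ is a torus with one hole.

Let $\HH$ be the Heisenberg group, with generators $x,y$ and central commutator $z=[x,y]$. Map $\pi_1(\Sigma)$ onto $\HH$ so that $\partial\Sigma\mapsto z$. Given commuting unitaries $a,b\in\NN$, consider the function on $\HH\times\HH$ which equals $\tr(a^jb^k)$ at $(z^j,z^k)$ and vanishes off the center. It is positive definite and invariant under conjugation. By the GNS construction, it is the trace of a system on $\Sigma\times\Sigma$, which we call the \emph{standard system} of the pair $(a,b)$.

\begin{thm}\label{t:defect}
For the standard system $\alpha$ of $(a,b)$, one has $\sign^\alpha(\Sigma\times\Sigma)=\tr\bigl(s(a)s(b)\bigr)$.
\end{thm}

\subsection{Dehn surgery}\label{s:surgery}

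\begin{cor}\label{c:surgery}
Let $\alpha$ be a system on the exterior of $K\cup L$ which is trivial on the longitudes of $K$. Let $\bar L$ be the link $L$ in the manifold obtained by surgery on $K$. Then
\[
\vs_{\bar L}(\alpha)=\vs_{K\cup L}(\alpha)+\sign\kappa^\alpha-\sign\kappa^1,
\]
where $\kappa^\alpha$ and $\kappa^1$ are the slopes of $K\cup L$ at $\alpha$ and at $1$.
\end{cor}

\begin{proof}
The surgery is the splice with a link $K''$ made of copies of $S^1\times\mathrm{pt}\subset S^1\times S^2$. Here $b_j=1$ and $D''=0$. Furthermore, $\vs_{K''}(\alpha)=0$ by Lemma~\ref{l:delete}, since $\alpha$ extends over $S^1\times B^3$.
\end{proof}

For instance, let $M_K$ be the surgery on a link $K$ in an integral homology sphere, with linking matrix $\Lambda$ (the framings being on the diagonal). Let $\omega$ be a unitary character on $M_K$ with all $\omega_i\ne1$. Then $E=0$ and $\kappa^1=\Lambda$, so Theorem~\ref{t:compare} and Addendum~\ref{a:frame} give
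\[
-\rho_\omega(M_K)=\sigma_K(\omega)-\sum_{i<j}\Lambda_{ij}s(\omega_i)s(\omega_j)+2\sum_i\Lambda_{ii}q(\omega_i)-\sign\Lambda.
\]
This agrees with \cite[Theorem~6.7]{CF}, where the $\omega_i$ are roots of unity of the same order, and with the formula of \cite{To2}, which assumes the vanishing of linking numbers between colors.

\subsection{Graph links}
Take a finite bipartite graph. To each vertex $v$ assign a \emph{block} $S_v\times S^1$, where $S_v$ is a connected surface with nonempty boundary. For each component $c$ of $\partial S_v$ choose an integer $f_c$, and put
\[
m_c=\mathrm{pt}\times S^1,\qquad\ell_c=c+f_cm_c,\qquad e_v=\textstyle\sum_cf_c.
\]
For each edge $vw$, glue a boundary torus of the block $v$ to one of the block $w$, exchanging $m$ and $\ell$. The result is the exterior of a link $L$, possibly empty.

Every link whose exterior is a graph manifold arises in this way. Indeed, such an exterior can be cut along tori into blocks. Inserting a block whose base is an annulus multiplies a gluing matrix, or changes a boundary basis, by $\left(\begin{smallmatrix}e&-1\\1&0\end{smallmatrix}\right)$. These matrices generate $SL_2(\Z)$ as a semigroup, so all gluings are obtained. The matrix with $e=-1$ has order three, so the graph can be made bipartite.

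Given a system $\alpha$, let $a_v$ be the holonomy of the fiber of the block $v$. Let $D_v$ be the module of flat sections over this block if all its boundary tori are glued, and $D_v=0$ otherwise. On $\bigoplus_vD_v$ consider the form
\[
Q^\alpha(x,x)=\sum_ve_v\,x_v^*x_v-\sum_{\text{edges }vw}(x_v^*x_w+x_w^*x_v).
\]
In a term indexed by an edge, sections and holonomies are evaluated on the torus of that edge.

\begin{thm}\label{t:graph}
For every system $\alpha$,
\[
\vs_L(\alpha)=\sum_{\text{\rm edges }vw}\tr\bigl(s(a_v)s(a_w)\bigr)+2\sum_ve_v\tr q(a_v)+\sign Q^\alpha-\sign Q^1.
\]
For $L=\varnothing$, this computes the $\rho$-invariant of every unitary representation of a closed graph manifold.
\end{thm}

\begin{proof}
A block with all $f_c=0$ has signature zero by Lemma~\ref{l:block}. By Addendum~\ref{a:frame}, the block $v$ therefore has signature $2e_v\tr q(a_v)$.

Let $\partial_1S_v$ be the glued part of $\partial S_v$, let $\partial_2S_v$ be the rest, and let $p$ be the projection onto $\Ker(a_v-1)$. By Lemma~\ref{l:circle}, the module \eqref{e:A} of the block is the direct sum of a submodule of $Em$ and
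\[
\Ker\bigl[H_1(\partial_1S_v;p\UU)\to H_1(S_v;p\UU)\bigr]\cong H_2(S_v,\partial_1S_v;p\UU)\cong H^0(S_v,\partial_2S_v;p\UU)=D_v.
\]
Here $x\in D_v$ corresponds to $\sum_cx(\ell_c-f_cm_c)$. Thus the slope is the form $e_vx^*x$ on $D_v$. It remains to apply Theorem~\ref{t:main} to the two parts of the bipartite graph.
\end{proof}

\begin{ex}
The graph $E_8$ with planar surfaces and all $e_v=2$ gives the Poincar\'e sphere, and $\sign Q^1=8$. An irreducible $SU(2)$-representation has $a_v=-1$ at the central vertex, which contributes $1$. At the $k$-th vertex from the end of an arm, $a_v$ has eigenvalues $e^{\pm2\pi ikt}$. Here $t=\frac14$ and $t=\frac16$ on the two short arms, and $t=\frac1{10}$ or $\frac3{10}$ on the long one. All $D_v$ vanish, and the arms contribute $\frac34$, $\frac53$, and $\frac{18}5$ or $\frac{12}5$. Hence $\vs=-\frac{59}{60}$ or $-\frac{131}{60}$, which gives the known values $\rho=\frac{59}{30}$ and $\frac{131}{30}$.
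\end{ex}

\section{Signature of a link at a tracial representation}\label{s:def}

\subsection{Twisted signature and additivity}\label{s:twisted}
We use the following standard facts; see \cite{Re}, and also \cite[Chapter~8]{Lu} and \cite[\S5]{COT}. The ring $\UU$ is von Neumann regular, so finitely generated submodules of finitely generated projective modules are direct summands. Each such module has the form $p\UU^k$ for a projection $p\in M_k(\NN)$, and its dimension is $\tr p$. A Hermitian form on it is $x^*hy$ for a self-adjoint $h=php$, and its signature is $\tr\sg(h)$. An element of $\NN$ with zero kernel is invertible in $\UU$. Extension of the algebra is exact and preserves dimensions and signatures.

In particular, the chain complex of a finite complex splits, as over a field, and the usual consequences of Poincar\'e duality hold. For a $3$-manifold $X$, the kernel of $H_1(\partial X)\to H_1(X)$ is Lagrangian. The twisted signature $\sign^\alpha$ is a bordism invariant of closed manifolds and satisfies Novikov additivity. For a surface, $\sign^\alpha$ means the signature of $i$ times the intersection form.

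\begin{lemma}\label{l:circle}
Let $\alpha$ be a system on $Y\times S^1$, with $Y$ connected. Put $m=\mathrm{pt}\times S^1$ and let $p$ be the projection onto $\Ker(\alpha(m)-1)$. Then $H_*(Y\times S^1)=H_*(Y;p\UU)\otimes H_*(S^1;\Z)$. Moreover:
\begin{enumerate}
\item if $Y$ is a circle $\ell$, then $H_1(Y\times S^1)=Em\oplus E\ell$;
\item if $Y$ is a surface and $H_0(Y\times S^1)=0$, then the module $Em$ of each boundary torus maps to zero in $H_1(Y\times S^1)$;
\item if $\dim Y=3$, then $\sign^\alpha(Y\times S^1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection $p$ commutes with the holonomy. The complex with coefficients in $(1-p)\UU$ is the cone of the isomorphism $\alpha(m)-1$, so it is acyclic. The local system $p\UU$ is pulled back from $Y$, and the formula follows. For (1), apply the same splitting to $\ell$. For (2), note that $Em$ maps into $H_0(Y;p\UU)\otimes m=0$. For (3), a reflection of $S^1$ preserves $p\UU$ and reverses the orientation.
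\end{proof}

Next comes Wall's theorem \cite{Wa}. Because of our coefficients, we recall its proof. Let $W=W_1\cup_{X_0}W_2$ be a $4$-manifold with a system $\alpha$, where $\partial W_1=X_1\cup-X_0$, $\partial W_2=X_0\cup-X_2$, and $\partial X_i=T$. Put $A_i=\Ker[H_1(T)\to H_1(X_i)]$.

\begin{thm}[Wall]\label{t:wall}
The number $w=\sign^\alpha W-\sign^\alpha W_1-\sign^\alpha W_2$ depends only on the three Lagrangians $A_i$, and it vanishes if two of them coincide. Suppose that $T$ is a union of tori with $\ell\cdot m=1$ and that $A_0=Em$. Then $w$ is the signature of $\kappa_1-\kappa_2$ on $D_1\cap D_2$, where $(D_i,\kappa_i)$ is the slope of $A_i$.
\end{thm}

\begin{proof}
Let $I\subset H_2(W)$ be the image of $H_2(W_1)\oplus H_2(W_2)$. Modulo the radical of $H_2(W)$, the sum $I+I^\perp$ is the orthogonal complement of the isotropic submodule $I\cap I^\perp$. Hence $\sign^\alpha W=\sign I+\sign I^\perp$, that is, $w=\sign I^\perp$.

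Put $\Theta=X_0\cup X_1\cup X_2$. By duality, $I^\perp$ is the kernel of the map to $\bigoplus_iH_2(W_i,\partial W_i)=H_2(W,\Theta)$, so it is the image of $H_2(\Theta)$. Cutting cycles along $T$ maps $H_2(\Theta)$ onto the module of triples $\xi_i\in A_i$ with $\xi_0+\xi_1+\xi_2=0$. Add a collar to $W$. Near $T$, the space $\Theta$ is the product of $T$ and a symmetric tripod in the plane, and such a tripod meets a generic translate in one point. So $\Theta$ has a push-off that meets it transversally in one copy of $T$. The intersection number of two cycles is therefore, up to a universal sign,
\[
\xi_0\cdot\xi_1'=-\xi_0\cdot\xi_2'=\xi_1\cdot\xi_2',
\]
where the equalities follow from isotropy. This proves the first assertion.

If $A_0=Em$, the triples are $\xi_1=x\ell-y_1m$, $\xi_2=-x\ell+y_2m$, $\xi_0=(y_1-y_2)m$, with $x\in D_1\cap D_2$. Thus the form is $\pm(\kappa_1-\kappa_2)$. To find the sign, attach a $2$-handle to $B^4$ along a $1$-framed knot: then $\kappa_1=1$, $\kappa_2=0$ and $w=1$.
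\end{proof}

\begin{lemma}\label{l:integral}
Let $\alpha$ and $\alpha_t$ be systems on a connected $4$-manifold $W$ such that $\tr\alpha=\int\tr\alpha_t\,d\nu(t)$ on $\pi_1(W)$, for a probability measure $\nu$. Then $\sign^\alpha W=\int\sign^{\alpha_t}W\,d\nu(t)$.
\end{lemma}

\begin{proof}
Triangulate $W$. There are self-adjoint matrices $\square$ and $J$ over $\C[\pi_1(W)]$ such that, for every system, $H_2(W)=\Ker\square$ and the intersection form is $x^*Jy$. Namely, $\square$ is the combinatorial Laplacian and $J$ is the Hermitian part of the intersection pairing on chains. Scale them to have norm at most $1$ in all unitary representations. Then $(1-\square)^k$ converges strongly to the projection onto $\Ker\square$. Choose polynomials $g_j$ converging to $\sg$ pointwise and boundedly on $[-1,1]$. We get
\[
\sign^\alpha W=\lim_j\lim_k\tr\alpha\Bigl(g_j\bigl((1-\square)^kJ(1-\square)^k\bigr)\Bigr).
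\]
The terms are linear in $\tr\alpha$ and uniformly bounded, so dominated convergence applies.
\end{proof}

\subsection{Enlarging the algebra}
We need one theorem on von Neumann algebras. If $\theta$ is a trace preserving isomorphism between two von Neumann subalgebras of a tracial algebra, then some extension contains a unitary $u$ with $uxu^*=\theta(x)$ for all $x$ in the first subalgebra. This is the HNN extension of \cite{Ue}; see \cite[\S3]{FV} for the tracial version.

\begin{lemma}\label{l:glue}
Two representations of a group in $U(\NN)$ with the same trace are conjugate in an extension of $\NN$. Consequently, if systems on two finite complexes $Z_1,Z_2$ have the same trace on each component of $Z_1\cap Z_2$, then over a common extension of their algebras they glue to a system on $Z_1\cup Z_2$.
\end{lemma}

\begin{proof}
By uniqueness in the GNS construction, $\alpha(g)\mapsto\beta(g)$ extends to a trace preserving isomorphism of the algebras generated by the two representations. Take its HNN extension. For the second statement, pass to the tensor product of the two algebras and apply the first one to each component in turn.
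\end{proof}

For $a\in U(\NN)$, let $U_a(\NN)$ be the centralizer of $a$ in $U(\NN)$, regarded as a discrete group.

\begin{propo}\label{p:acyclic}
For all $\NN$, $a$ and $n$, there is an extension $\NN\subset\NN'$ such that the inclusion $U_a(\NN)\to U_a(\NN')$ is zero on $H_i(\,\cdot\,;\Z)$ for $1\le i\le n$.
\end{propo}

\begin{proof}
Homology is integral in this proof. We use induction on $n$, the case $n=0$ being empty. Put $G=U_a(\NN)$. Apply the induction hypothesis twice to get $G\to G_1\to G_2$, where $G_k=U_a(\NN_k)$ and each map is zero in degrees $1,\dots,n-1$. Call the composite $\iota$.

The diagonal sends $\xi\in H_n(G)$ to $\xi\times1+1\times\xi+\xi'$, where $\xi'$ lies in the natural summand $\tilde H_n(BG\wedge BG)$. By the K\"unneth theorem, this summand is a natural extension of a sum of groups $\operatorname{Tor}(H_i(G),H_j(G))$ by a sum of groups $H_i(G)\otimes H_j(G)$, all with $1\le i\le n-1$. Each of our two maps, applied to the first factor, kills both the subgroup and the quotient. Hence their composite kills $\xi'$, and
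\begin{equation}\label{e:prim}
(\iota,\mathrm{id})_*\xi=\iota_*\xi\times1+1\times\xi\in H_n(G_2\times G).
\end{equation}

Let $\NN_3$ be the tensor product of $\NN_2$ with the group von Neumann algebra of $G$, whose canonical unitaries we denote by $u_g$. Define $\beta_0,\beta_1\colon G\to U_a(\NN_3)$ by $\beta_0(g)=1\otimes u_g$ and $\beta_1(g)=g\otimes u_g$. Applying the homomorphism $(h,g)\mapsto h\otimes u_g$ to \eqref{e:prim}, we see that the image of $\xi$ in $H_n(U_a(\NN_3))$ is $\beta_{1*}\xi-\beta_{0*}\xi$.

The two representations $(k,g)\mapsto a^k\beta_i(g)$ of $\Z\times G$ have the same trace: it is $\tr a^k$ if $g=1$, and $0$ otherwise. By Lemma~\ref{l:glue}, they are conjugate in an extension $\NN'$ of $\NN_3$. The conjugating unitary commutes with $a$. Inner automorphisms act trivially on homology, so $\beta_{1*}\xi=\beta_{0*}\xi$ in $H_n(U_a(\NN'))$.
\end{proof}

\begin{cor}\label{c:bound}
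After an extension of the algebra, the following hold.
\begin{enumerate}
\item A system on a closed $3$-manifold extends over some $4$-manifold bounded by it.
\item A system on $F\times S^1$, where $F$ is a closed surface, extends over $Y\times S^1$ for some $3$-manifold $Y$ with $\partial Y=F$.
\end{enumerate}
Furthermore, $\sign^\alpha F=0$ for every closed surface $F$, and $\sign^\alpha W=\sign W$ for every closed $4$-manifold $W$.
\end{cor}

\begin{proof}
For a discrete group $G$, oriented bordism satisfies $\Omega_i(BG)=H_i(G;\Z)$ for $i=2,3$, and $\Omega_4(BG)=\Omega_4\oplus H_4(G;\Z)$. Apply Proposition~\ref{p:acyclic}, with $a$ the holonomy of $S^1$ in (2) and $a=1$ otherwise. In particular, $(F,\alpha)$ becomes null-bordant and $(W,\alpha)$ becomes bordant to $(W,1)$.
\end{proof}

From now on, we extend the algebra whenever necessary.

\subsection{The signature of a link}
Let $\alpha$ be a system on the exterior $X$ of a link $L\subset M$.

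\begin{de}\label{d:sign}
A \emph{spanning pair} for $(L,\alpha)$ consists of:
\begin{itemize}
\item a $4$-manifold $N$ with $\partial N=M$;
\item disjoint properly embedded connected surfaces $F_i$, one for each component $L_i=\partial F_i$, with tubular neighborhoods $F_i\times B^2$ extending the framing;
\item an extension of $\alpha$ to the exterior $W$ of $F=\bigcup F_i$ such that
\begin{equation}\label{e:adm}
\Ker\bigl[H_1(\partial X)\to H_1(F\times S^1)\bigr]=E_Lm.
\end{equation}
\end{itemize}
The \emph{signature} of $L$ at $\alpha$ is $\vs_L(\alpha)=\sign^\alpha W-\sign N$.
\end{de}

Note that $\partial W=X\cup-(F\times S^1)$. Both sides of \eqref{e:adm} are Lagrangian. Hence, by Lemma~\ref{l:circle}, this condition holds if $E_L=0$ or if $H_0(F\times S^1)=0$.

\begin{propo}\label{p:well}
Spanning pairs exist, and $\vs_L(\alpha)$ depends only on $L\subset M$ and the trace of $\alpha$.
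\end{propo}

\begin{proof}
Attach to each boundary torus of $X$ a \emph{cap} $-(\Sigma\times S^1)$, with $\partial\Sigma=\ell$ and $S^1=m$. Regard it as $\Sigma\times\partial\Sigma$ and give it the standard system of $(\alpha(\ell),\alpha(m))$, which glues to $\alpha$ by Lemma~\ref{l:glue}. All nonzero powers of the holonomy of $x\in\HH$ have trace zero. Its spectral measure is thus the Haar measure, so it has no fixed vector, and the cap has $H_0=0$. By Corollary~\ref{c:bound}, the capped manifold bounds some $W$ over which the system extends. Adding a copy of $\Sigma\times B^2$ along each cap gives a spanning pair. We call such pairs \emph{standard}.

Take two spanning pairs $(N_k,F^k)$, $k=1,2$, with exteriors $W_k$, for systems with the same trace. Let $N=N_1\cup_M-N_2$, with the closed surface $F=F^1\cup-F^2$ and its exterior $W=W_1\cup_X-W_2$. The systems glue by Lemma~\ref{l:glue}. By \eqref{e:adm} and Theorem~\ref{t:wall}, we have $\sign^\alpha W=\sign^\alpha W_1-\sign^\alpha W_2$. It therefore suffices to show that $\sign^\alpha W=\sign N$. Close up $W$ with $Y\times S^1$ as in Corollary~\ref{c:bound}(2), obtaining a manifold $Z$. The pieces $Y\times S^1$ and $F\times B^2$ have signature zero, and the first also has twisted signature zero by Lemma~\ref{l:circle}(3). Novikov additivity and Corollary~\ref{c:bound} give
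\[
\sign^\alpha W=\sign^\alpha Z=\sign Z=\sign W=\sign N.\qedhere
\]
\end{proof}

The signature is clearly additive under disjoint union of the ambient manifolds.

\begin{lemma}\label{l:delete}
If $\alpha$ is trivial on the meridian of a component $K$, then $\vs_{K\cup L}(\alpha)=\vs_L(\alpha)$. In particular, $\vs_L(1)=0$ for every link.
\end{lemma}

\begin{proof}
Take a standard pair for $K\cup L$. The system extends over the neighborhood $\Sigma\times B^2$ of the surface bounded by $K$, so forgetting this surface gives a spanning pair for $L$. The manifolds $\Sigma\times S^1$ and $\partial\Sigma\times B^2$ have the same Lagrangian $Em$, and $H_2(\Sigma\times B^2)=0$. By Theorem~\ref{t:wall}, the twisted signature is unchanged. Finally, $\vs_\varnothing(1)=0$ by definition.
\end{proof}

\begin{lemma}\label{l:block}
Let $S$ be a connected surface with boundary. The link $\partial S\times0\subset\partial(S\times B^2)$, with the product framing, has signature zero at every system.
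\end{lemma}

\begin{proof}
The capped exterior is $\hat S\times S^1$ for a closed surface $\hat S$. By Corollary~\ref{c:bound}(2), we may take $W=Y\times S^1$, and then $\sign^\alpha W=0$. The manifold $N$ is the complement of $S\times B^2$ in $\partial(Y\times B^2)$, so $\sign N=0$ as well.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{A spanning pair for the splice}\label{s:mainproof}
Let $X^*$ be the exterior of $K^*\cup L^*$, so that $X=X'\cup_TX''$ is the exterior of $L$. Attach caps to $\partial X$. Along the $j$-th component of $T$, attach a copy $P_j$ of $\Sigma\times\Sigma$ by its corner $\partial\Sigma\times\partial\Sigma$, the first circle being $\ell_j'=m_j''$ and the second $m_j'=\ell_j''$. Extend $\alpha$ over $P=\bigcup P_j$ by the standard systems of the pairs $(b_j,a_j)$.

The two faces $\Sigma\times\partial\Sigma$ and $\partial\Sigma\times\Sigma$ of $P_j$ serve as caps for $K_j'$ and $K_j''$. With these caps, construct standard pairs for the two summands, with $4$-manifolds $N^*$ and exteriors $W^*$. For the product orientation of $P_j$, both faces are oriented as $\Sigma\times S^1$, whereas they occur in $\partial W^*$ with the opposite orientation. Hence
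\[
W=W'\cup P\cup W''
\]
is an oriented $4$-manifold. Here we thicken the corner of $P$ to $T\times[0,1]$, so that $W'$ and $W''$ are disjoint. The boundary of $W$ is $X$ with its caps. Adding a copy of $\Sigma\times B^2$ for each component of $L$ gives the $4$-manifold $N$ of a standard pair for $(L,\alpha)$.

Apply Theorem~\ref{t:wall} with $W_1=W'\sqcup W''$ and $W_2=P$. The corner surface consists of two copies of $T$, with bases $(m',\ell')$ and $(m'',\ell'')$. The three Lagrangians are as follows.
\begin{itemize}
\item $X_0$ is the union of the caps of $K'$ and $K''$. Hence $A_0=Em'\oplus Em''$.
\item $X_1$ is the disjoint union of $X'$ and $X''$, capped along $L'$ and $L''$. By the Mayer--Vietoris sequence and \eqref{e:adm}, capping kills exactly the image of $E_{L^*}m$ in $H_1(X^*)$. So $A_1$ is the sum of the two modules \eqref{e:A}, and its slope is $\kappa'\oplus\kappa''$ on $D'\oplus D''$.
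\item $X_2$ is $T\times[0,1]$. So $A_2$ consists of the classes $x\ell'+y\ell''-ym'-xm''$ with $x,y\in E$, and its slope is $\langle x,y\rangle+\langle y,x\rangle$ on $E\oplus E$.
\end{itemize}
Thus $w=\Delta(\alpha)$. Using Theorem~\ref{t:defect} for $\sign^\alpha P$, we obtain
\begin{equation}\label{e:c}
\vs_L(\alpha)=\vs_{K'\cup L'}(\alpha)+\vs_{K''\cup L''}(\alpha)+\sum_j\tr\bigl(s(a_j)s(b_j)\bigr)+\Delta(\alpha)-c,
\end{equation}
where $c=\sign N-\sign N'-\sign N''$.

It remains to find $c$. Let $N_\circ^*\subset N^*$ be the exterior of the surfaces bounded by $K^*$. Its boundary is the capped exterior of $K^*$ in $M^*$. The manifold $N^*$ is the union of $N_\circ^*$ and $r$ copies of $\Sigma\times B^2$, while $N=N_\circ'\cup P\cup N_\circ''$. Apply the untwisted Theorem~\ref{t:wall} to these three decompositions. The terms $\sign N_\circ^*$ cancel in $c$, and the remaining terms depend only on the links $K^*\subset M^*$. In particular, $c$ is independent of $\alpha$. Now take $\alpha=1$ on $X$ in \eqref{e:c}. By Lemma~\ref{l:delete} and the equality $s(1)=0$, we get $c=\Delta(1)$.\qed

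\subsection{Double points; proof of Theorem~\ref{t:compare}(1)}\label{s:double}
Suppose that two surfaces in a $4$-manifold $N$ meet at a positive double point, with local model $(B^2\times0)\cup(0\times B^2)\subset B^2\times B^2$. Replace this ball by
\[
(\Sigma\times B^2)\cup-(\Sigma\times\Sigma)\cup(B^2\times\Sigma),
\]
and the two disks by the disjoint surfaces $\Sigma\times0$ and $0\times\Sigma$. The new piece is a $4$-torus minus a ball. So $\sign N$ is unchanged, as are the normal Euler numbers of the surfaces. The exterior $W$ acquires a copy of $-(\Sigma\times\Sigma)$, attached along a thickened torus, and we extend a given system over it by the standard system. At a negative double point, do the same after temporarily reversing the orientation of one surface.

Suppose that the two meridians have scalar holonomies $\eta,\zeta\ne1$. Then the torus is acyclic, and $s(\bar\eta)=-s(\eta)$. By Theorems~\ref{t:wall} and~\ref{t:defect}, removing a double point of sign $\epsilon$ changes $\sign^\alpha W$ by
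\begin{equation}\label{e:double}
-\epsilon\,s(\eta)s(\zeta).
\end{equation}

We now prove Theorem~\ref{t:compare}(1). Both sides are unchanged when a component with $\omega_i=1$ is deleted, so assume that all $\omega_i\ne1$. By \cite[Proposition~3.4]{DFL1}, the $L_i$ bound connected embedded surfaces $F_i$ in some $N$, meeting transversally, such that $\omega$ extends over their exterior $W$ and $[F_i]=0$ in $H_2(N,\partial N;\Z)$. For such a pair, $\sigma_L(\omega)=\sign^\omega W-\sign N$, see \cite{DFL1,DFL2}. Since the classes $[F_i]$ vanish, the zero framing extends over $F_i$, and the algebraic number of points in $F_i\cap F_j$ is $\lk(L_i,L_j)$. Removing all double points gives a spanning pair, because $E_L=0$. The statement follows from \eqref{e:double}.\qed

\subsection{Proof of Addendum~\ref{a:frame}}\label{s:frame}
In rank one, this correction goes back to Rokhlin \cite{Ro}. Put $a=\alpha(m)$. It suffices to treat $f=-1$.

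Take two lines in $\C P^2$ and reverse the orientation of one of them. Their exterior is $S^1\times B^3$, and both meridians represent the same generator of its fundamental group. Give this generator the holonomy $a$. Removing the negative double point, we get a closed manifold $N_0$ of signature $1$ and two disjoint tori $R_1,R_2\subset N_0$, each of self-intersection $1$. We claim that their exterior $W_0$ satisfies
\begin{equation}\label{e:W0}
\sign^\alpha W_0=1-4\tr q(a).
\end{equation}
Indeed, $\pi_1(\Sigma\times\Sigma)$ maps onto $\pi_1(W_0)$. So the trace of $\alpha$ is the integral, over the spectral measure of $a$, of the traces obtained from scalars $\omega$. By Lemma~\ref{l:integral}, we may assume that $a=\omega$. If $\omega\ne1$, then \eqref{e:double} gives $s(\omega)^2=1-4q(\omega)$. If $\omega=1$, the system extends over $N_0$, and $H_2(R_k)\cong H^0(R_k)=0$ because the holonomy of $x$ has no fixed vector. Then Novikov additivity and Corollary~\ref{c:bound} give $\sign^\alpha W_0=\sign^\alpha N_0=1$. This proves \eqref{e:W0}.

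Take two copies of a standard pair for $(L,\alpha)$, with exterior $W$. Form their connected sum with $(N_0,R_1\cup R_2)$, summing $R_k$ with the surface bounded by the given component in the $k$-th copy. The two new surfaces have normal Euler number $1$ relative to $\ell$, so the framing $\ell-m$ extends over them.

The new exterior is obtained by gluing $W\sqcup W$ to $W_0$ along two solid tori $B^2\times S^1$, on which the holonomy is $a$. On each side, choose the disks $B^2$ inside the copies of $\Sigma$. Since $(\Sigma\sm B^2)\times S^1$ has $H_0=0$, Lemma~\ref{l:circle}(2) shows that $A_1=A_2=Em$ in Theorem~\ref{t:wall}. It also gives \eqref{e:adm}. So the twisted signatures add, and we have a spanning pair for two copies of the reframed link $L^-$. By \eqref{e:W0},
\[
2\vs_{L^-}(\alpha)=2\vs_L(\alpha)+\sign^\alpha W_0-\sign N_0=2\vs_L(\alpha)-4\tr q(a).\qed
\]

\section{The product of two punctured tori}\label{s:defect}

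For $\omega\in S^1$, let $\beta_\omega$ be a system on $\Sigma$ which factors through $\HH$ and whose trace is $\omega^j$ at $z^j$ and zero off the center. Put $h(\omega)=\sign^{\beta_\omega}\Sigma$. The next lemma is a tracial version of Atiyah's formula for surfaces with boundary \cite{At}.

\begin{lemma}\label{l:surface}
One has $h=\epsilon s$ for a constant $\epsilon=\pm1$.
\end{lemma}

\begin{proof}
Consider a pair of pants $\Pi$ with a character whose boundary values are $\omega_1,\omega_2,\omega_3$, so that $\omega_1\omega_2\omega_3=1$. If no $\omega_k$ equals $1$, then $H_1(\Pi)$ is one-dimensional and its form is nondegenerate. The signature is then $\pm1$ and locally constant. These triples form two connected components, on which $\sum s(\omega_k)=\pm1$. Complex conjugation exchanges the components and reverses the signature. Hence $\sign^\omega\Pi=\epsilon\sum s(\omega_k)$ for a constant $\epsilon=\pm1$. This equality also holds if some $\omega_k=1$: filling that hole gives an annulus, and both sides vanish.

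Close up $\Pi$ with three copies of $-\Sigma$ carrying the systems $\beta_{\omega_k}$. By Corollary~\ref{c:bound} and Novikov additivity, $\sign^\omega\Pi=\sum h(\omega_k)$. Thus $g=h-\epsilon s$ satisfies $\sum g(\omega_k)=0$ whenever $\omega_1\omega_2\omega_3=1$, so $g$ is a homomorphism $S^1\to\R$. It is bounded, since $|h|\le\dim H_1(\Sigma)\le2$. Therefore $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:defect}]
The trace of the standard system is the integral of the traces of $\beta_\eta\otimes\beta_\zeta$ over the joint spectral measure of $(a,b)$. By Lemma~\ref{l:integral}, it suffices to treat $\beta_\eta\otimes\beta_\zeta$. The chain complexes of the two factors split, so $H_2(\Sigma\times\Sigma)$ is obtained from $H_1(\Sigma)\otimes_\C H_1(\Sigma)$ by extension of scalars. Its form is
\[
(\xi_1\times\xi_2)\cdot(\xi_1'\times\xi_2')=-(\xi_1\cdot\xi_1')\otimes(\xi_2\cdot\xi_2')=(i\,\xi_1\cdot\xi_1')\otimes(i\,\xi_2\cdot\xi_2').
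\]
Signature is multiplicative under tensor products of Hermitian forms. So the signature is $h(\eta)h(\zeta)=s(\eta)s(\zeta)$.
\end{proof}

\section{The $\rho$-invariant}\label{s:rho}

We now prove Theorem~\ref{t:compare}(2). By definition, $\rho_\alpha(M)=\eta(\DD_\alpha)-n\,\eta(\DD)$, where $\DD_\alpha$ and $\DD$ are the twisted and untwisted odd signature operators. By \cite[Theorem~2.4]{APS}, it is independent of the metric, and it equals $n(\sign W-\sign^\alpha W)$, in our normalization, whenever $(M,\alpha)$ bounds $W$ over $U(n)$. Hence
\[
d(\alpha)=\vs_\varnothing(\alpha)+\rho_\alpha(M)/n
\]
is an additive bordism invariant of $3$-manifolds with flat $U(n)$-bundles. It vanishes on trivial representations and is unchanged by tensoring with one. Fix a connected $M$ and put $G=\pi_1(M)$. We show that $d$ is bounded, and that it is polynomial on tensor powers.

\begin{lemma}\label{l:bounded}
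The function $d$ is bounded on the set of all finite-dimensional unitary representations of $G$.
\end{lemma}

\begin{proof}
We bound $\vs$ by the method of \cite{Cha}, and $\rho/n$ by that of \cite{CG}.

Choose an embedding $\iota$ of $G$ in an acyclic group $\Gamma$ \cite{BDH}. The projection $G\times\Gamma\to G$ is a homology isomorphism. So the maps $M\to B(G\times\Gamma)$ given by $(\mathrm{id},1)$ and $(\mathrm{id},\iota)$ are joined by a cobordism $V$, which does not depend on $\alpha$. Give $V$ the system $(g,\gamma)\mapsto\alpha(g)\otimes u_\gamma$. At one end its trace is that of $\alpha$, and at the other it is that of the regular representation of $G$. Hence $\vs_\varnothing(\alpha)$ differs from a constant by at most twice the number of $2$-cells of $V$.

Next, we have
\[
\rho_\alpha(M)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\bigl(\Tr\DD_\alpha e^{-t\DD_\alpha^2}-n\Tr\DD e^{-t\DD^2}\bigr)\,dt.
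\]
Passing to the universal cover, we write the bracket as $n\sum_{g\ne1}(\tr\alpha(g)-1)k_t(g)$. Here $k_t(g)$ is the integral, over a fundamental domain, of the trace of the kernel of the lifted operator $\DD e^{-t\DD^2}$ at $(x,gx)$; it does not depend on $\alpha$. The Gaussian off-diagonal estimates on manifolds of bounded geometry \cite{CGT} give $\sum_{g\ne1}|k_t(g)|\le Ce^{-1/(Ct)}$ for $0<t\le1$. So the integral over $(0,1]$ is $O(n)$. For real $\lambda$, we have $\pi^{-1/2}\int_1^\infty t^{-1/2}|\lambda|e^{-t\lambda^2}dt\le e^{-\lambda^2}$. Hence the integral over $[1,\infty)$ is bounded by $\Tr e^{-\DD_\alpha^2}+n\Tr e^{-\DD^2}$. This is $O(n)$ by the same expansion for the heat kernel at $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:compare}{\rm(2)}]
For $I\subset\{1,2,3,4\}$, define $\varphi_I\colon G\to G^5$ by $g\mapsto(g,g_1,\dots,g_4)$, where $g_i=g$ for $i\in I$ and $g_i=1$ otherwise. In $H_3(G^5;\Q)$, the diagonal image of $[M]$ is a sum of products $\xi_0\times\dots\times\xi_4$ of total degree $3$. The class $\varphi_{I*}[M]$ is the sum of those products in which $\deg\xi_i=0$ for all $i\in\{1,2,3,4\}\sm I$. In each product, at least one of $\xi_1,\dots,\xi_4$ has degree $0$. It follows that
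\[
\sum_I(-1)^{|I|}\varphi_{I*}[M]=0.
\]
The exterior tensor product of $\alpha^{\otimes k}$ and four copies of $\alpha$ is a representation of $G^5$. With it, $d$ defines a homomorphism $\Omega_3(BG^5)=H_3(G^5;\Z)\to\R$, which vanishes on torsion. Therefore
\[
\sum_{j=0}^4(-1)^j\binom4j\,d\bigl(\alpha^{\otimes(k+j)}\bigr)=0\qquad\text{for all }k\ge0.
\]
So $d(\alpha^{\otimes k})$ is a polynomial in $k$. It vanishes at $k=0$ and is bounded by Lemma~\ref{l:bounded}. Hence it is identically zero, and $d(\alpha)=0$.
\end{proof}

\end{document}
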